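\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf d}
\newcommand{\haus}{\mathcal H}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\de}{\,\mathrm d}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Prescribing the isoperimetric profile]{Prescribing the isoperimetric profile of noncompact manifolds with nonnegative Ricci curvature}
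\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 49Q20, 53C21. Secondary: 53C23, 49J45.}
\keywords{Isoperimetric profile, nonnegative Ricci curvature, volume growth, limits at infinity, generalized compactness.}

\begin{document}

\begin{abstract}
We determine, in every dimension $n\ge3$, which functions agree for large volumes with the isoperimetric profile of a complete noncompact noncollapsed $n$-manifold with nonnegative Ricci curvature. Besides the Euclidean profile, they are the positive functions whose $\frac n{n-1}$-th power is concave with asymptotic slope smaller than the Euclidean one. If such a function lies below a dimensional multiple of the Euclidean profile, it is realized for all volumes. The proof combines a gluing construction, which loses arbitrarily little asymptotic volume ratio, with the generalized compactness theorem of Antonelli, Nardulli and Pozzetta.

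It follows that the profile can fail to be differentiable on any prescribed countable set, which answers a question of Antonelli. It also follows that a manifold with nonnegative Ricci curvature, bounded geometry and almost Euclidean volume growth can have bounded profile. Together with a characterization of the $\RCD(0,n)$ spaces with bounded profile, this solves a problem of Antonelli and Pozzetta.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{isoperimetric profile} of a Riemannian manifold $M$ is the function
\[
I_M(V):=\inf\{P(E): E\subset M,\ |E|=V\},
\]
where $|E|$ and $P(E)$ denote volume and perimeter. It is the optimal isoperimetric inequality of $M$, and it is known explicitly in very few cases. A large literature describes the restrictions that a curvature bound imposes on $I_M$. Here we study the \emph{inverse problem}: we ask whether the known restrictions are the only ones.

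We consider complete noncompact $n$-manifolds with $\Ric\ge0$ that are \emph{noncollapsed}, meaning that $\inf_x|B_1(x)|>0$. Two general facts are known about their profiles. First, $I_M$ is positive and $I_M^{n/(n-1)}$ is concave. In the compact case this goes back to \cite{BP,Bayle}, and in the present generality it is proved in \cite{APPSa}. Second, by the sharp isoperimetric inequality of \cite{Brendle,BK}, the ratio $(I_M/I_{\R^n})^n$ tends at infinity to the \emph{asymptotic volume ratio}
\[
\AVR(M):=\lim_{r\to+\infty}\frac{|B_r(o)|}{\omega_nr^n},
\]
which is less than $1$ unless $M=\R^n$. Here $\omega_n$ is the volume of the Euclidean unit ball and $I_{\R^n}(V)=n\omega_n^{1/n}V^{(n-1)/n}$. Accordingly, we call $\varphi:(0,+\infty)\to(0,+\infty)$ \emph{admissible} if
\[
\varphi^{\frac n{n-1}}\ \text{is concave}\qquad\text{and}\qquad \theta(\varphi):=\lim_{V\to+\infty}\Big(\frac{\varphi(V)}{I_{\R^n}(V)}\Big)^n<1 .
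\]
Every manifold in our class, except $\R^n$, has an admissible profile.

The proof of concavity rests on the direct method developed in \cite{RR,Nar,AFP,ANP}. Its principle is that the mass lost by a minimizing sequence reappears in pointed limits of the ambient space along diverging sequences of points. We use this principle in the opposite direction. We choose model spaces whose profiles have the desired function as their lower envelope, and we place them farther and farther away in a single manifold. The generalized compactness theorem of Antonelli, Nardulli and Pozzetta \cite{ANP}, which allows the ambient space to vary, shows that no better competitors are created in the process.

This gives the following converse to the two facts above. By \emph{bounded geometry} we mean that the injectivity radius is positive and that the curvature tensor and each of its covariant derivatives are bounded.

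\begin{theorem}[Realization of isoperimetric profiles]\label{thm:Main}
Let $n\ge3$. There is $c_n>0$ such that the following holds for every admissible function $\varphi$.
\begin{enumerate}
\item There is a smooth complete noncollapsed manifold $M$, diffeomorphic to $\R^n$, with $\Ric\ge0$ and
\[
I_M(V)=\varphi(V)\qquad\text{for all sufficiently large }V.
\]
Unless $\varphi$ is a constant multiple of $I_{\R^n}$, one can take $M$ with bounded geometry.
\item If $\varphi\le c_nI_{\R^n}$, there is a smooth complete noncollapsed manifold $M$, diffeomorphic to $\R^n$, with $\Ric\ge0$ and
\[
I_M(V)=\varphi(V)\qquad\text{for all }V>0.
\]
\end{enumerate}
In both items, given any function $v(r)=o(r^n)$, one can also require that $|B_r(o)|\ge v(r)$ for some $o\in M$ and all large $r$.
\end{theorem}

Item (1) describes completely the possible behavior of the profile for large volumes. In item (2) one cannot take $c_n=1$, see Remark \ref{rem:Constant}; we do not determine the optimal constant.

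\medskip

Theorem \ref{thm:Main} is deduced from a gluing result. We say that a manifold has a \emph{conical end} if, outside a compact set, it is isometric to the exterior of a ball in the cone over a round sphere of radius less than $1$, see Definition \ref{def:End}.

\begin{theorem}[Gluing with control of the profile]\label{thm:Gluing}
Let $n\ge3$. For $j\ge1$ let $N_j$ be a complete $n$-manifold with $\Ric\ge0$ and a conical end, and let $K_j\subset N_j$ be compact. Let $\varphi$ be admissible, with $\sup\varphi/I_{\R^n}<1$, and assume that
\[
\varphi<I_{N_j}\ \text{ on }(0,+\infty),\qquad \theta(\varphi)<\AVR(N_j)\qquad\text{for every }j.
\]
Let $v(r)=o(r^n)$. Then there is a complete noncollapsed $n$-manifold $M$ with $\Ric\ge0$ such that
\begin{itemize}
\item a neighborhood of each $K_j$ is isometric, as a Riemannian manifold, to an open subset of $M$;
\item $I_M\ge\varphi$ on $(0,+\infty)$;
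\item $|B_r(o)|\ge v(r)$ for some $o\in M$ and all large $r$.
\end{itemize}
Moreover, $M$ has bounded geometry if $\sup_j\sup_{N_j}|\nabla^k\Rm|<+\infty$ for every $k\ge0$, and $M$ is diffeomorphic to $\R^n$ if the core of each $N_j$ is a closed disk.
\end{theorem}

\medskip

Let us turn to two consequences. In \cite[Question 2]{Ant}, Antonelli asks for a complete noncompact noncollapsed manifold with $\Ric\ge0$ whose profile is not differentiable along a diverging sequence of volumes. By concavity, the set of such volumes is at most countable. There is no other restriction.

\begin{corollary}\label{cor:Kinks}
Let $n\ge3$ and let $S\subset(0,+\infty)$ be nonempty and at most countable. There is a complete metric on $\R^n$ with $\Ric\ge0$ and $\AVR>0$ whose profile fails to be differentiable exactly at the points of $S$. If this property is required only for large volumes, the metric can be taken with bounded geometry.
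\end{corollary}

The second consequence concerns volume growth. Antonelli and Pozzetta \cite[Theorem 1.1]{AP} proved that a noncollapsed space with nonnegative \emph{sectional} curvature has bounded profile if and only if it has linear volume growth. In \cite[Problem 1.2]{AP} they ask which of the equivalences in that theorem, and in particular this one, persist under nonnegative Ricci curvature. Zhu \cite[Theorem 1.6]{Zhu} proved some of them for manifolds. The equivalence with the boundedness of the profile was left open, see the Addendum following \cite[Problem 1.2]{AP}. We show that it is false.

\begin{corollary}\label{cor:Bounded}
Let $n\ge3$ and let $v(r)=o(r^n)$. There is a complete metric on $\R^n$ with $\Ric\ge0$ and bounded geometry such that
\[
|B_r(o)|\ge v(r)\quad\text{for all large }r,\qquad\qquad I(V)=1\quad\text{for all large }V.
\]
\end{corollary}

Both hypotheses are sharp. For $n=2$ a bounded profile forces linear growth by \cite{AP}, while Euclidean volume growth forces $I(V)\ge cV^{(n-1)/n}$. Our last result settles the remaining implications in \cite[Problem 1.2]{AP}, in the generality in which the problem is posed. A \emph{cylinder} is a product $\R\times K$ with $K$ compact.

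\begin{theorem}\label{thm:Equivalences}
Let $n\ge2$ and let $(X,\dist,\haus^n)$ be a noncompact $\RCD(0,n)$ space with $\inf_x|B_1(x)|>0$. Fix $o\in X$ and consider the following conditions.
\begin{itemize}
\item[(i)] $\limsup_{r\to+\infty}|B_r(o)|/r<+\infty$.
\item[(ii)] Every limit at infinity of $X$ is a cylinder.
\item[(iii)] Some limit at infinity of $X$ is a cylinder.
\item[(iv)] $I_X$ is bounded.
\item[(v)] Either $X$ is a cylinder, or it has one end and lies within bounded distance of a ray.
\end{itemize}
Then
\[
\mathrm{(i)}\iff\mathrm{(ii)}\iff\mathrm{(v)}\ \Longrightarrow\ \mathrm{(iii)}\iff\mathrm{(iv)}.
\]
For every $n\ge3$ the middle implication cannot be reversed, even for smooth manifolds with bounded geometry.
\end{theorem}

For smooth manifolds, the equivalence of (i), (ii) and (v) is the result of Zhu mentioned above.

\medskip

We end by relating the construction to earlier work. Without curvature assumptions the profile can even be discontinuous \cite{NP}. Under nonnegative curvature, the closest result we know is due to Antonelli and Glaudo \cite{AG}. They use a conical limit at infinity to obtain a manifold whose profile is that of a cone for small volumes. Examples with $\Ric\ge0$ and nonunique large isoperimetric sets are given in \cite{APS}. The questions in \cite[Open Questions 1.5 and 1.6]{APS} require quadratic curvature decay, and we do not address them.

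Deforming the cross section of a cone slowly, at constant volume, is an idea of Perelman \cite{Per2}, put in general form by Colding and Naber \cite{CN}. Lemma \ref{lem:Neck} is a version of it with exactly conical ends. Inserting many blocks along an almost singular edge goes back to Perelman \cite{Per1} and, in the noncompact case, to Menguy \cite{Men}. We add two ingredients. The first is a junction of two arbitrary round cones with almost no loss of volume ratio (Proposition \ref{prop:Junction}). The second is a family of blocks for which $I^{n/(n-1)}$ is exactly affine beyond a uniform threshold (Proposition \ref{prop:Caps}).

\medskip

\textbf{Organization.} Section \ref{sec:Prelim} collects the results we quote and two consequences of the direct method. Section \ref{sec:Blocks} constructs the junctions and estimates the profile of the blocks. Theorems \ref{thm:Gluing} and \ref{thm:Main} and the corollaries are proved in Section \ref{sec:Main}, and Theorem \ref{thm:Equivalences} in Section \ref{sec:Equiv}.

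\section{Preliminaries and auxiliary results}\label{sec:Prelim}

Manifolds are smooth and connected. We set $m:=n-1$ and $|E|:=\haus^n(E)$. For $\lambda>0$, the symbol $\lambda M$ denotes $M$ with all distances multiplied by $\lambda$. Complete $n$-manifolds with $\Ric\ge0$ are $\RCD(0,n)$ spaces; we refer to \cite[Section 2]{ANP} for this notion and for perimeters in metric measure spaces. As for manifolds, \emph{noncollapsed} means $\inf_x|B_1(x)|>0$. A \emph{limit at infinity} of $X$ is a pointed measured Gromov--Hausdorff limit of $(X,\dist,\haus^n,p_i)$ with $p_i$ diverging.

\subsection{Isoperimetric profiles and cones}

It is convenient to normalize the profile by setting
\[
\Psi(P):=\Big(\frac{P}{n\omega_n^{1/n}}\Big)^{\frac n{n-1}},\qquad \psi_X:=\Psi\circ I_X .
\]
Then $\Psi(n\omega_nh^m)=\omega_nh^n$, $\psi_{\R^n}(V)=V$, and $\psi_{\lambda X}(V)=\lambda^n\psi_X(\lambda^{-n}V)$. On a complete manifold, the infimum defining the profile can be restricted to bounded open sets with smooth boundary \cite{MFN}.

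\begin{theorem}\label{thm:Known}
Let $(X,\dist,\haus^n)$ be a noncompact noncollapsed $\RCD(0,n)$ space.
\begin{enumerate}
\item The function $\psi_X$ is positive and concave, and hence so is $I_X$ \cite[Theorem 1.1]{APPSa}.
\item One has $\psi_X(V)\ge\AVR(X)^{1/m}\,V$ for all $V>0$. If $\AVR(X)>0$ and a set attains equality, then $X$ is a cone and the set is a ball centered at a point of density $\AVR(X)$ \cite[Theorem 1.1]{APPSb}; see also \cite{Brendle,BK,MR}.
\item If $Y$ is a limit at infinity of $X$, then $I_X\le I_Y$ \cite[Proposition 2.19]{ANP}.
\end{enumerate}
\end{theorem}

Bishop--Gromov comparison gives $P(B_r)\le n|B_r|/r$, that is,
\begin{equation}\label{eq:Balls}
\Psi(P(B_r))\le\Big(\frac{|B_r|}{\omega_nr^n}\Big)^{1/m}|B_r| .
\end{equation}
Hence $\psi_X(V)\le V$, and $\psi_X(V)/V\to\AVR(X)^{1/m}$ as $V\to+\infty$.

For a closed Riemannian manifold $\Sigma$ with metric $\gamma$, let $C(\Sigma)$ be the cone with metric $\mathrm dr^2+r^2\gamma$. For $\eps\in(0,1)$ let $\Sph_\eps$ be the round $m$-sphere of radius $\eps$, and put $C_\eps:=C(\Sph_\eps)$. This is an $\RCD(0,n)$ space with $\AVR(C_\eps)=\eps^m$. By Theorem \ref{thm:Known}, $\psi_{C_\eps}(V)=\eps V$, and the only isoperimetric sets are the balls centered at the vertex.

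\begin{definition}[Conical end]\label{def:End}
A complete $n$-manifold $N$ has a \emph{conical end of aperture} $\eps\in(0,1)$ if there is a compact smooth domain, called the \emph{core}, whose complement is isometric to $\{r>R\}\subset C_\eps$ for some $R>0$. For $\lambda>R$ we denote by $N(\lambda)$ the union of the core with $\{R<r\le\lambda\}$.
\end{definition}

Such a manifold has $\AVR(N)=\eps^m$, and $|\nabla^k\Rm|$ tends to zero at infinity for every $k\ge0$.

\subsection{Consequences of the direct method}

We state the parts of the main results of \cite{ANP} that we need.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{ANP}}]\label{thm:ANP}
Let $n\ge2$.
\begin{enumerate}
\item Let $(X,\dist,\haus^n)$ be a noncompact noncollapsed $\RCD(0,n)$ space. Let $\Omega_i\subset X$ be bounded sets of volume $V$ with $P(\Omega_i)\to I_X(V)$. Then a subsequence converges in $L^1_{\rm loc}$ to a possibly empty isoperimetric set $\Omega$, and there are finitely many sets $Z_j$, contained in limits at infinity of $X$, such that
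\[
V=|\Omega|+\sum_j|Z_j|,\qquad I_X(V)=P(\Omega)+\sum_jP(Z_j).
\]
\item Let $(X_i,\dist_i,\haus^n)$ be $\RCD(0,n)$ spaces in which all unit balls have volume at least $v_0>0$. Let $E_i\subset X_i$ be bounded sets with $\sup_i(|E_i|+P(E_i))<+\infty$. Then, along a subsequence, there are at most countably many pointed limits $Y_j$ of the spaces $X_i$ and sets $F_j\subset Y_j$ such that
\[
\sum_j|F_j|=\lim_i|E_i|,\qquad \sum_jP(F_j)\le\liminf_iP(E_i).
\]
\end{enumerate}
\end{theorem}

\begin{lemma}[Minimizing sequences in cones]\label{lem:ConeSequences}
Let $\eps\in(0,1)$ and let $B\subset C_\eps$ be the unit ball centered at the vertex. If $\Omega_i\subset C_\eps$ are bounded, $|\Omega_i|=|B|$ and $P(\Omega_i)\to P(B)$, then $|\Omega_i\triangle B|\to0$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:ANP}(1) to an arbitrary subsequence. All limits at infinity of $C_\eps$ are Euclidean, so
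\[
I_{C_\eps}(|B|)\ge I_{C_\eps}(|\Omega|)+\sum_jI_{\R^n}(|Z_j|).
\]
The function $I_{C_\eps}$ is subadditive and strictly smaller than $I_{\R^n}$ on $(0,+\infty)$. Hence every $Z_j$ is negligible. Thus $|\Omega|=|B|$, the convergence holds in $L^1$, and $\Omega=B$ by uniqueness.
\end{proof}

\begin{lemma}[Profiles of varying manifolds]\label{lem:Semicontinuity}
Let $X_i$ be complete $n$-manifolds with $\Ric\ge0$ and $\inf_i\AVR(X_i)>0$. Let $\mathcal Y$ be a finite family of complete noncompact noncollapsed $n$-manifolds with $\Ric\ge0$. Assume that every pointed limit of a subsequence of $X_i$, for any choice of base points, is isometric to a member of $\mathcal Y$. If $V_i\to V\in(0,+\infty)$, then
\[
\liminf_i\psi_{X_i}(V_i)\ge\min_{Y\in\mathcal Y}\psi_Y(V).
\]
\end{lemma}

\begin{proof}
Pass to a subsequence realizing the lower limit, and take bounded sets $E_i\subset X_i$ with $|E_i|=V_i$ and $P(E_i)\le I_{X_i}(V_i)+1/i$. Their perimeters are bounded by \eqref{eq:Balls}, so Theorem \ref{thm:ANP}(2) applies. Since $|F_j|\le V$ and $I_{Y_j}$ is concave and positive,
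\[
P(F_j)\ge\frac{|F_j|}{V}\,I_{Y_j}(V)\ge\frac{|F_j|}V\min_{Y\in\mathcal Y}I_Y(V).
\]
Summing over $j$ and applying $\Psi$ gives the claim.
\end{proof}

\begin{remark}\label{rem:Flat}
Let $X_i$ be complete $n$-manifolds with $\Ric\ge0$ and $\inf_i\AVR(X_i)>0$. Suppose that $\sup_{B_R(p_i)}|\nabla^k\Rm|\to0$ for all $R>0$ and $k\ge0$. Then $(X_i,p_i)$ converges to $\R^n$. Indeed, by the injectivity radius estimate of \cite{CGT} and Cheeger--Gromov compactness, every subsequential limit is a complete flat manifold with Euclidean volume growth.
\end{remark}

\section{Junctions and capped cones}\label{sec:Blocks}

In this section $n\ge3$, so that $m\ge2$.

\subsection{Necks}

Let $\Sigma,\Sigma'$ be Riemannian manifolds diffeomorphic to $\Sph^m$. A \emph{neck from $\Sigma$ to $\Sigma'$} is a metric with $\Ric\ge0$ on $(0,+\infty)\times\Sph^m$ whose first end is isometric to $\{0<r<r_0\}\subset C(\Sigma)$ and whose second end is isometric to $\{r>r_1\}\subset C(\Sigma')$, for some $r_0,r_1>0$. If there is one, we write $\Sigma\succ\Sigma'$.

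Rescaling a neck multiplies $r_0$ and $r_1$ by the same factor. Hence a small copy of a neck can replace a neighborhood of the vertex of $C(\Sigma')$, and a large copy can replace a neighborhood of infinity in $C(\Sigma)$. In particular the relation $\succ$ is transitive.

The next lemma follows the method of \cite{Per2,CN}.

\begin{lemma}\label{lem:Neck}
Let $\{\gamma_s\}_{s\in[0,1]}$ be a smooth path of metrics on $\Sph^m$ with the same total volume and with $\Ric_{\gamma_s}>(m-1)\gamma_s$. Then $(\Sph^m,\gamma_0)\succ(\Sph^m,\rho^2\gamma_1)$ for every $\rho\in(0,1)$.
\end{lemma}

\begin{proof}
By Moser's theorem \cite{Moser}, after pulling back by an isotopy we may assume that the volume form of $\gamma_s$ does not depend on $s$. Fix $c>0$ with $\Ric_{\gamma_s}\ge(m-1+2c)\gamma_s$ for all $s$. Fix a smooth function $\sigma:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. For $\Lambda,T\ge1$ to be chosen, define $s(r):=\sigma(T^{-1}\log r)$, and define $h$ by
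\[
h(0)=0,\qquad h'(0)=1,\qquad h''(r)=-\Lambda r\,s'(r)^2 .
\]
The total decrease of $h'$ is $\Lambda T^{-1}\int_0^1(\sigma')^2$. For $T$ large in terms of $\Lambda$ we therefore have $\rho<\inf h'$, $h'\le1$ and $0<h\le r$.

Consider $g=\mathrm dr^2+g_r$, where $g_r=h(r)^2\gamma_{s(r)}$. The shape operator of the slices is
\[
L=\frac{h'}h\,\mathrm{Id}+B,\qquad B=\frac{s'}2\,\gamma_s^{-1}\partial_s\gamma_s,\qquad \tr B=0 .
\]
In what follows $C$ depends only on the path and on $\sigma$. We have
\[
|B|\le C|s'|\le\frac{C}{Th},\qquad |\partial_rB|\le C(|s''|+|s'|^2)\le\frac C{Th^2},\qquad |\mathrm{div}_{g_r}B|_{g_r}\le\frac{C|s'|}h .
\]
Let $w$ be a unit vector tangent to a slice. The Riccati, Codazzi and Gauss equations give
\begin{align*}
\Ric(\partial_r,\partial_r)&=-\tr\partial_rL-\tr L^2=-m\frac{h''}h-|B|^2\ge(m\Lambda-C)|s'|^2,\\
|\Ric(\partial_r,w)|&=|(\mathrm{div}_{g_r}B)(w)|\le \frac{C|s'|}h,\\
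\Ric(w,w)&=\Ric_{g_r}(w,w)-\frac{h''}h-(m-1)\frac{(h')^2}{h^2}-g_r\Big(\big(\partial_rB+m\tfrac{h'}hB\big)w,w\Big)\ge\frac{2c-C/T}{h^2}.
\end{align*}
Choose $\Lambda$ with $c(m\Lambda-C)\ge C^2$, and then $T$ so large that also $C/T\le c$. Then $\Ric_g\ge0$.

For $r\le1$ the metric is $\mathrm dr^2+r^2\gamma_0$. For $r\ge e^T$ we have $B=0$, and the formulas above give $\Ric_g\ge0$ for any concave $h$ with $0<h'\le1$. We may thus modify $h$ in this region, keeping it concave, so that $h'=\rho$ for large $r$. After a translation of $r$, the metric is then that of the cone over $\rho^2\gamma_1$.
\end{proof}

A \emph{quadratic cone} is the image of $\{(x,z)\in\R^n\times\R: z=|x|\}$ under an invertible linear map of $\R^{n+1}$. It is isometric to $C(\Sigma)$, where its \emph{link} $\Sigma$ is its intersection with the unit sphere $\Sph^n$. We define $\eps(\Sigma)$ by
\[
\haus^m(\Sigma)=n\omega_n\,\eps(\Sigma)^m .
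\]
Thus the part of the cone in the unit ball has measure $\omega_n\eps(\Sigma)^m$.

\begin{lemma}\label{lem:Quadric}
Let $\Sigma$ be the link of a quadratic cone. If $0<\eps'<\eps(\Sigma)<\eps''<1$, then $\Sph_{\eps''}\succ\Sigma\succ\Sph_{\eps'}$.
\end{lemma}

\begin{proof}
After an orthogonal change of coordinates, the cone is $\{z=(\sum_ia_i^2x_i^2)^{1/2}\}$ with $a_i>0$. Let $\Sigma_s$ be the link of the cone with coefficients $(1-s)a_i+s\min_ka_k$. Then $\Sigma_0=\Sigma$, and $\Sigma_1$ is round. The function $(\sum_ia_i^2x_i^2)^{1/2}$ is convex, and the kernel of its Hessian is the radial direction. Hence each $\Sigma_s$ has positive definite second fundamental form in $\Sph^n$, and its sectional curvature is greater than $1$ by the Gauss equation.

The hypersurfaces $\Sigma_s$ bound an increasing family of convex bodies in an open hemisphere. Almost every great circle that meets such a body meets its boundary exactly twice. By Crofton's formula, $\haus^m(\Sigma_s)$ is therefore nondecreasing. So we can shrink each $\Sigma_s$ until it has the volume of $\Sigma$, and this only increases its curvature. We obtain a path $\gamma_s$ from $\Sigma$ to $\Sph_{\eps(\Sigma)}$ satisfying the hypotheses of Lemma \ref{lem:Neck}. This gives $\Sigma\succ\Sph_{\eps'}$.

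For $\rho<1$ close to $1$, the path $\rho^{-2}\gamma_{1-s}$ also satisfies those hypotheses, and $\eps(\Sigma)/\rho<\eps''$. Applying Lemma \ref{lem:Neck} to a constant path and to this path, we get $\Sph_{\eps''}\succ\Sph_{\eps(\Sigma)/\rho}\succ\Sigma$.
\end{proof}

\subsection{Junctions}

We now merge two cones into one. By Bishop--Gromov comparison the resulting aperture cannot exceed either of the given ones, so the next statement is optimal up to the endpoint.

\begin{proposition}[Junction of two cones]\label{prop:Junction}
Let $\eps_+,\eps_-\in(0,1)$ and $0<\eps<\min\{\eps_+,\eps_-\}$. There is a Riemannian manifold with boundary $\mathcal J$, with $\Ric\ge0$, such that
\begin{itemize}
\item $\partial\mathcal J$ has two components, with neighborhoods isometric to $\{1\le r<2\}\subset C_{\eps_+}$ and to $\{1\le r<2\}\subset C_{\eps_-}$;
\item $\mathcal J$ is the union of a compact part, diffeomorphic to a closed $n$-disk with two open balls removed, and of an end isometric to $\{r>R\}\subset C_\eps$.
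\end{itemize}
\end{proposition}

\begin{proof}
Write $x=(x_1,x')\in\R\times\R^{n-1}$. For $q>0$, the graph $\{z=q|x'|\}\subset\R^{n+1}$ is the product of a line with the cone over an $(n-2)$-sphere of radius $(1+q^2)^{-1/2}$. Its part in the unit ball has measure $\omega_n\vartheta(q)$, where
\[
\vartheta(q):=(1+q^2)^{-\frac{n-2}2}.
\]
Since $n\ge3$, the function $\vartheta$ decreases from $1$ to $0$. Choose $0<q<q_0$ with
\begin{equation}\label{eq:Slopes}
\eps^m<\vartheta(q_0)<\vartheta(q)<\min\{\eps_+,\eps_-\}^m .
\end{equation}

\emph{Step 1. A convex function with two vertices.} Choose $\Lambda>0$ with $\beta:=(9\Lambda^{-2}+q^2q_0^{-2})^{1/2}<1$. Consider the convex functions
\[
u_\pm(x):=\sqrt{(x_1\mp1)^2+q^2|x'|^2}\pm2x_1,\qquad u_0(x):=\sqrt{\Lambda^2x_1^2+q_0^2|x'|^2}-b,
\]
where $b$ is so large that $u_0<\min\{u_+,u_-\}-1$ at the points $0,e_1,-e_1$. Note that $u_\pm(\pm e_1)=2$ and $u_\mp(\pm e_1)=0$. By the Cauchy--Schwarz inequality,
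\[
u_\pm\le1+3|x_1|+q|x'|\le1+\beta(u_0+b).
\]
Hence $u_0>\max\{u_+,u_-\}+1$ outside a compact set.

Let $\mu:\R^3\to\R$ be the convolution of the maximum function with an even mollifier supported in $[-\frac14,\frac14]^3$. It is smooth, convex and nondecreasing in each variable. It is locally independent of any variable that is smaller than the maximum by more than $1$, and it equals the maximum when two of the variables have this property. Therefore $u:=\mu(u_+,u_-,u_0)$ is convex and is smooth away from $\pm e_1$. It equals $u_\pm$ near $\pm e_1$, and it equals $u_0$ outside a compact set.

\emph{Step 2. Stretching.} For $\tau>0$ let $G_\tau$ be the graph of $x\mapsto u(\tau x_1,x')$. It is a convex hypersurface, so it has nonnegative sectional curvature away from its two vertices. Near the vertices and near infinity it coincides with translates of the quadratic cones
\[
z=\sqrt{\tau^2x_1^2+q^2|x'|^2}\pm2\tau x_1,\qquad z=\sqrt{\tau^2\Lambda^2x_1^2+q_0^2|x'|^2},
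\]
respectively. Call their links $\Sigma_\pm$ and $\Sigma_0$. As $\tau\to0$, these functions converge to $q|x'|$ and $q_0|x'|$, and their gradients stay bounded and converge almost everywhere. By the area formula and dominated convergence, the measures of the graphs in the unit ball converge. Thus $\eps(\Sigma_\pm)^m\to\vartheta(q)$ and $\eps(\Sigma_0)^m\to\vartheta(q_0)$. By \eqref{eq:Slopes} we can fix $\tau$ such that
\[
\eps(\Sigma_\pm)<\eps_\pm,\qquad \eps<\eps(\Sigma_0)<1.
\]

\emph{Step 3. Rounding the three cones.} Lemma \ref{lem:Quadric} gives necks from $\Sph_{\eps_\pm}$ to $\Sigma_\pm$, and a neck from $\Sigma_0$ to $\Sph_\eps$. Replace neighborhoods of the vertices of $G_\tau$ by small copies of the first two, and a neighborhood of infinity by a large copy of the third. The resulting manifold has $\Ric\ge0$. Rescale it so that its two inner conical regions contain $\{0<r<2\}\subset C_{\eps_\pm}$, and remove the two sets $\{r<1\}$.
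\end{proof}

\subsection{The profile of capped cones}

Fix a smooth concave function $h_0$ on $[0,+\infty)$ with $h_0(r)=r$ on $[0,\frac12]$ and $h_0=1$ on $[2,+\infty)$. For $\eps\in(0,1)$ let $Q_\eps$ be $\R^n$ with the metric
\[
\mathrm dr^2+h(r)^2g_{\Sph^m},\qquad h(r)=h_\eps(r):=\eps r+(1-\eps)h_0(r).
\]
The function $h$ is concave, with $\eps\le h'\le1$ and $h_0\le h\le r$. So $Q_\eps$ has nonnegative sectional curvature and a conical end of aperture $\eps$, and its core is a disk. The quantities $|\nabla^k\Rm|$ are bounded independently of $\eps$.

In this subsection $B_r$ is the ball centered at the origin of $Q_\eps$, and $A(r):=P(B_r)=n\omega_nh(r)^m$. The function
\begin{equation}\label{eq:Centered}
\Psi(A(r))-\eps|B_r|=n\omega_n\int_0^rh^m(h'-\eps)=(1-\eps)\,n\omega_n\int_0^rh^mh_0'
\end{equation}
is nondecreasing, and it is constant for $r\ge2$. We call this constant $a_\eps$. Then
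\begin{equation}\label{eq:Intercept}
(1-\eps)\omega_n\le a_\eps\le2^n\omega_n,\qquad \lim_{\eps\to0}a_\eps=\omega_n .
\end{equation}
For $a>0$ we set $Q_{\eps,a}:=(a/a_\eps)^{1/n}Q_\eps$.

For a fixed aperture, large isoperimetric sets in asymptotically conical manifolds are described in \cite{CEV}. We need a statement that is uniform as $\eps\to0$.

\begin{proposition}\label{prop:Caps}
For every $\bar\eps\in(0,1)$ there is $\kappa=\kappa(n,\bar\eps)>0$ such that
\[
\psi_{Q_{\eps,a}}(V)\ge\eps V+\min\{a,\kappa V\}\qquad\text{for all }\eps\in(0,\bar\eps],\ a>0,\ V>0 .
\]
Moreover, every centered ball $B\subset Q_{\eps,a}$ satisfies $\Psi(P(B))\le\eps|B|+a$.
\end{proposition}

\begin{proof}
By scaling we may take $a=a_\eps$. The last assertion then follows from \eqref{eq:Centered}.

Let $E\subset Q_\eps$ be a bounded open set with smooth boundary. We only consider radii $r$ for which $\partial B_r$ is transversal to $\partial E$; almost every radius has this property. Set
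\[
e(r):=\haus^m(\partial B_r\cap E),\qquad f(r):=A(r)-e(r),\qquad p(r):=\haus^m(\partial E\cap B_r).
\]
For $r<r'$ we have
\begin{gather}
e(r)\le P(E)-p(r),\qquad\qquad f(r)\le f(r')+p(r'),\label{eq:Projection}\\
p(r')\ge c\int_0^{r'}\min\{e,f\}^{\frac{m-1}m},\label{eq:Slices}
\end{gather}
with $c=c(n)>0$. Indeed, $h$ is increasing, so the radial projection of $Q_\eps\setminus B_r$ onto $\partial B_r$ does not increase $\haus^m$. The outward ray from a point of $\partial B_r\cap E$ meets $\partial E$. The outward ray from a point of $\partial B_r\setminus E$ either meets $\partial E\cap B_{r'}$ or reaches $\partial B_{r'}\setminus E$. This proves \eqref{eq:Projection}. Inequality \eqref{eq:Slices} follows from the coarea formula on $\partial E$ and the isoperimetric inequality on round spheres, whose constant does not depend on the radius.

\emph{Step 1. A filling criterion.} We claim that there is $\eta=\eta(n)\in(0,1)$ with the following property. If some $r_0\ge4$ satisfies
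\begin{equation}\label{eq:Criterion}
P(E)\le(1+\eta)A(r_0),\qquad f(r_0)\le\eta A(r_0),
\end{equation}
then
\begin{equation}\label{eq:Affine}
\Psi(P(E))\ge\eps|E|+a_\eps .
\end{equation}

Put $\ell:=h(r_0)\le r_0$ and $J:=(r_0-\ell/2,r_0)\subset(2,+\infty)$. By \eqref{eq:Projection} and \eqref{eq:Criterion} we have $p(r_0)\le2\eta A(r_0)$, and $f\le3\eta A(r_0)$ on $J$. Since $h'\le1$, we also have $A\ge2^{-m}A(r_0)$ on $J$. Thus $f\le e$ on $J$ if $\eta$ is small.

Suppose that $f>p$ almost everywhere on $J$, and let $y(r):=c\int_{r_0-\ell/2}^rf^{(m-1)/m}$. By \eqref{eq:Slices}, $0<y\le p<f$ almost everywhere on $J$. Hence $y'\ge c\,y^{(m-1)/m}$, and integration gives
\[
\Big(\frac{c\,\ell}{2m}\Big)^m\le y(r_0)\le p(r_0)\le2\eta\,n\omega_n\ell^m .
\]
This is false for small $\eta$. So there is $r\in J$ with $f(r)\le p(r)$, and then
\[
P(E\cup B_r)=P(E)-p(r)+f(r)\le P(E).
\]
As $r>2$, the region $Q_\eps\setminus B_r$ is isometric to the exterior of a centered ball in $C_\eps$. That ball has volume $\omega_nh(r)^n/\eps=|B_r|+a_\eps/\eps$. Replacing $B_r$ by it, we turn $E\cup B_r$ into a subset of $C_\eps$ with the same perimeter and with volume at least $|E|+a_\eps/\eps$. Since $\psi_{C_\eps}(V)=\eps V$, we obtain \eqref{eq:Affine}.

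\emph{Step 2. Small apertures.} We claim that there are $V_0,\eps_0>0$, depending only on $n$, such that \eqref{eq:Affine} holds whenever $|E|=V_0$ and $\eps\le\eps_0$.

Given $V_0$, by \eqref{eq:Intercept} we can choose $\eps_0$ so that $\eps V_0+a_\eps\le\Psi((1+\eta)n\omega_n)$ for $\eps\le\eps_0$. Suppose that $|E|=V_0$ and that \eqref{eq:Affine} fails. Then
\[
P(E)\le(1+\eta)n\omega_n\le(1+\eta)A(r)\qquad\text{for all }r\ge4 .
\]
By Step 1, $f>\eta A$ almost everywhere on $(4,+\infty)$, so $\min\{e,f\}\ge\eta e$ there. Moreover $e\le P(E)\le2n\omega_n$ by \eqref{eq:Projection}. Using \eqref{eq:Slices} we get
\[
V_0=\int_0^{+\infty}e\le8n\omega_n+\frac{(2n\omega_n)^{1/m}}\eta\int_4^{+\infty}\min\{e,f\}^{\frac{m-1}m}\le C(n).
\]
The claim therefore holds with any $V_0>C(n)$.

\emph{Step 3. The remaining apertures.} We claim that there is $V_1=V_1(n,\bar\eps)$ such that \eqref{eq:Affine} holds whenever $|E|=V_1$ and $\eps_0\le\eps\le\bar\eps$.

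If not, there are $\eps_i\to\eps\in(0,1)$ and sets $E_i\subset Q_{\eps_i}$ violating \eqref{eq:Affine}, with $|E_i|\to+\infty$. In particular $P(E_i)\le(1+o(1))I_{C_\eps}(|E_i|)$. Choose $R_i\to+\infty$ with $R_i^n=o(|E_i|)$. On $\{r\ge R_i\}$, the identity in polar coordinates distorts lengths between $Q_{\eps_i}$ and $C_\eps$ by a factor $1+o(1)$. Regard $F_i:=E_i\setminus B_{R_i}$ as a subset of $C_\eps$. Then
\[
|F_i|=(1+o(1))|E_i|,\qquad P(F_i)\le(1+o(1))I_{C_\eps}(|F_i|).
\]
Let $L_i$ be the radius of the centered ball of $C_\eps$ with volume $|F_i|$. By Lemma \ref{lem:ConeSequences}, the dilated sets $L_i^{-1}F_i$ converge in $L^1$ to the unit ball.

Fix $\rho\in(0,1)$ with $\rho^{-m}<1+\eta$. Let $f_i,A_i$ be the functions $f,A$ associated with $E_i\subset Q_{\eps_i}$. Then $\int_{\rho L_i}^{L_i}f_i=o(L_i^n)$, so there are $r_i\in(\rho L_i,L_i)$ with $f_i(r_i)=o(A_i(r_i))$. Furthermore,
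\[
P(E_i)\le(1+o(1))\,n\omega_n(\eps L_i)^m\le(1+o(1))\,\rho^{-m}A_i(r_i).
\]
Thus \eqref{eq:Criterion} holds for large $i$, and Step 1 gives a contradiction.

\emph{Step 4. Conclusion.} By Theorem \ref{thm:Known}, the function $\psi_{Q_\eps}(V)-\eps V$ is concave and nonnegative on $(0,+\infty)$, hence nondecreasing. By Steps 2 and 3 it is at least $a_\eps$ for $V\ge\overline V:=\max\{V_0,V_1\}$. By concavity it is at least $a_\eps V/\overline V$ for $V\le\overline V$. In view of \eqref{eq:Intercept}, we can take $\kappa:=(1-\bar\eps)\omega_n/\overline V$.
\end{proof}

\section{Prescribing the profile via generalized compactness}\label{sec:Main}

\subsection{Gluing two manifolds}

Let $n\ge3$, and let $N_\pm$ be complete $n$-manifolds with $\Ric\ge0$ and conical ends of apertures $\eps_\pm$. Let $0<\eps<\min\{\eps_+,\eps_-\}$, and let $\mathcal J$ be given by Proposition \ref{prop:Junction}. For large $\lambda$, the boundary components of $\lambda\mathcal J$ have neighborhoods isometric to $\{\lambda\le r<2\lambda\}\subset C_{\eps_\pm}$. Therefore
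\begin{equation}\label{eq:Sum}
M^\lambda:=N_+(\lambda)\cup\lambda\mathcal J\cup N_-(\lambda)
\end{equation}
is a smooth complete manifold with $\Ric\ge0$ and a conical end of aperture $\eps$. As its core we take the union of $N_\pm(\lambda)$ with the compact part of $\lambda\mathcal J$.

The next result says that strict lower bounds on the profile survive this operation, for all volumes at once.

\begin{proposition}\label{prop:TwoPieces}
In this setting, let $\psi:(0,+\infty)\to(0,+\infty)$ be a continuous function such that
\[
\psi<\min\{\psi_{N_+},\psi_{N_-}\},\qquad \sup_{V>0}\frac{\psi(V)}V<1,\qquad \limsup_{V\to+\infty}\frac{\psi(V)}V<\eps .
\]
Then, for all sufficiently large $\lambda$, one has $\psi<\psi_{M^\lambda}$ on $(0,+\infty)$.
\end{proposition}

\begin{proof}
Suppose that $\lambda_i\to+\infty$ and that $X_i:=M^{\lambda_i}$ satisfies $\psi_{X_i}(V_i)\le\psi(V_i)$ for some $V_i>0$. We have $\AVR(X_i)=\eps^m$, so $\psi_{X_i}(V_i)\ge\eps V_i$ by Theorem \ref{thm:Known}(2). Hence the sequence $V_i$ is bounded, and we may assume that $V_i\to V\in[0,+\infty)$.

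For every $k\ge0$, the function $|\nabla^k\Rm|$ is bounded on $X_i$ independently of $i$. It tends to zero uniformly on $\lambda_i\mathcal J$, and it decays along the ends of $N_\pm$.

If $V=0$, Remark \ref{rem:Flat} shows that every pointed limit of $V_i^{-1/n}X_i$ is $\R^n$. Lemma \ref{lem:Semicontinuity}, applied to these manifolds at volume $1$, gives $\liminf_i\psi_{X_i}(V_i)/V_i\ge1$. This contradicts $\sup\psi(V)/V<1$.

Now let $V>0$, and let $p_i\in X_i$. If $p_i$ stays at bounded distance from the core of $N_+$ or of $N_-$, the pointed limit is $N_+$ or $N_-$. If its distance from both cores diverges, the limit is $\R^n$ by Remark \ref{rem:Flat}. Up to subsequences there are no other cases. Since $\psi_{N_\pm}\le\psi_{\R^n}$, Lemma \ref{lem:Semicontinuity} gives
\[
\psi(V)\ge\liminf_i\psi_{X_i}(V_i)\ge\min\{\psi_{N_+}(V),\psi_{N_-}(V)\},
\]
which is again a contradiction.
\end{proof}

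\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:Gluing}]
Put $\psi:=\Psi\circ\varphi$ and $\eps_\infty:=\lim_{V\to+\infty}\psi(V)/V=\theta(\varphi)^{1/m}$. The aperture $\eps_j$ of $N_j$ is greater than $\eps_\infty$. Set $\tau_1:=\eps_1$ and choose numbers $\tau_j$ with
\[
\eps_\infty<\tau_{j+1}<\min\{\tau_j,\eps_{j+1}\}.
\]
Let $\mathcal J_j$ be the junction of the apertures $\tau_j$ and $\eps_{j+1}$ whose end has aperture $\tau_{j+1}$. Choose an increasing sequence $T_j\to+\infty$ such that
\begin{equation}\label{eq:Radii}
v(r)\le\omega_n\tau_{j+1}^mr^n\qquad\text{for all }r\ge T_j .
\end{equation}

\emph{Step 1. Construction.} We define manifolds $M_j$ with $\Ric\ge0$, with a conical end of aperture $\tau_j$, and with $\psi<\psi_{M_j}$. Let $M_1:=N_1$, and fix $o$ in its core. Given $M_j$, we set, as in \eqref{eq:Sum},
\[
M_{j+1}:=D_j\cup\lambda_j\mathcal J_j\cup N_{j+1}(\lambda_j),\qquad D_j:=M_j(\lambda_j).
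\]
We take $\lambda_j$ so large that
\begin{itemize}
\item[(a)] $\psi<\psi_{M_{j+1}}$, which is possible by Proposition \ref{prop:TwoPieces};
\item[(b)] the closed ball $\overline B_{T_j}(o)$ of $M_j$ lies in the interior of $D_j$;
\item[(c)] $K_{j+1}$ lies in the interior of $N_{j+1}(\lambda_j)$, and $K_1$ lies in the interior of $D_1$;
\item[(d)] $|\nabla^k\Rm|\le1$ on $\lambda_j\mathcal J_j$ for all $k\le j$.
\end{itemize}
Both $D_j$ and $N_{j+1}(\lambda_j)$ lie in the core of $M_{j+1}$, hence in the interior of $D_{j+1}$. Let $M:=\bigcup_jD_j$. This manifold has $\Ric\ge0$, and by (c) it contains a neighborhood of each $K_j$.

By (b), the balls centered at $o$ of radius at most $T_j$ are the same in $M$ and in $M_j$. In particular $M$ is complete. For $T_j\le r\le T_{j+1}$, Bishop--Gromov comparison in $M_{j+1}$ and \eqref{eq:Radii} give
\[
|B_r(o)|\ge\omega_n\tau_{j+1}^mr^n\ge v(r).
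\]

\emph{Step 2. The profile.} A bounded set $E\subset M$ is compactly contained in the interior of some $D_j\subset M_j$. Thus $\Psi(P(E))\ge\psi_{M_j}(|E|)\ge\psi(|E|)$, and $I_M\ge\varphi$ follows.

By concavity, $\psi(V)\ge\psi(1)V$ for $V\le1$. Hence there is $c>0$ such that, for every $x\in M$ and almost every $r$ with $|B_r(x)|\le1$,
\[
\frac{\mathrm d}{\mathrm dr}|B_r(x)|=P(B_r(x))\ge c\,|B_r(x)|^{\frac{n-1}n}.
\]
Integrating, we see that $M$ is noncollapsed.

\emph{Step 3. Bounded geometry and topology.} The manifold $M$ is the union of subsets of the $N_j$ and of the junctions $\lambda_j\mathcal J_j$. By (d), for each $k$ the function $|\nabla^k\Rm|$ is bounded on the union of the junctions. If it is also bounded on the $N_j$ uniformly in $j$, then it is bounded on $M$. In this case the injectivity radius is positive by \cite{CGT}, because $M$ is noncollapsed.

Assume finally that the cores of the $N_j$ are disks. Filling a hole of a disk with a disk, by any boundary diffeomorphism, amounts to a connected sum with a twisted sphere. A twisted sphere with an open ball removed is a disk, so the result is again a disk. By induction every $D_j$ is a closed disk. By the disk theorem, the region between $\partial D_j$ and $\partial D_{j+1}$ is then a collar, and $M$ is diffeomorphic to $\R^n$.
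\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The idea is to write a concave function as an infimum of affine functions, and to realize each of them by a capped cone.

\emph{Step 1. Functions whose slope varies little.} Fix $\bar\eps\in(0,1)$ and let $\kappa=\kappa(n,\bar\eps)$ be as in Proposition \ref{prop:Caps}. Let $\psi$ be positive and concave on $(0,+\infty)$, put $\eps_\infty:=\lim_{V\to+\infty}\psi(V)/V$, and assume that
\begin{equation}\label{eq:Window}
\sup_{V>0}\frac{\psi(V)}V<\bar\eps,\qquad \sup_{V>0}\frac{\psi(V)}V\le\eps_\infty+\kappa .
\end{equation}
A supporting line of $\psi$ has the form $V\mapsto\eps V+a$, with $\eps_\infty\le\eps<\bar\eps$ and $a\ge0$. We call $a$ its intercept. Let $a_*\ge0$. We claim that there is a complete noncollapsed manifold $M$, diffeomorphic to $\R^n$, with $\Ric\ge0$ and $|B_r(o)|\ge v(r)$ for large $r$, such that
\begin{equation}\label{eq:Touch}
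\psi_M(V)=\psi(V)\quad\text{whenever $\psi$ has a supporting line at $V$ with intercept at least $a_*$},
\end{equation}
and that $M$ has bounded geometry if $a_*>0$.

Let $\mathcal L$ be the set of pairs of rational numbers $(\eps,a)$ such that
\[
\eps_\infty<\eps<\bar\eps,\qquad a>a_*,\qquad \eps V+a>\psi(V)\quad\text{for all }V>0 .
\]
This set is nonempty. Let $(\eps_j,a_j)$ be a sequence in $\mathcal L$ in which every element occurs infinitely often. Put $N_j:=Q_{\eps_j,a_j}$, and let $K_j\subset N_j$ be the closed centered ball of volume $j$. By Proposition \ref{prop:Caps} and \eqref{eq:Window},
\[
\psi_{N_j}(V)\ge\min\{\eps_jV+a_j,\ (\eps_j+\kappa)V\}>\psi(V)\qquad\text{for all }V>0 .
\]
So Theorem \ref{thm:Gluing} applies to the function $\Psi^{-1}\circ\psi$, and gives a manifold $M$ with $\psi_M\ge\psi$. If $a_*>0$, the scaling factors $(a_j/a_{\eps_j})^{1/n}$ are bounded away from zero by \eqref{eq:Intercept}, and so $M$ has bounded geometry.

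Let $V>0$ and $(\eps,a)\in\mathcal L$, and choose $j>V$ with $(\eps_j,a_j)=(\eps,a)$. The centered ball of volume $V$ in $K_j$ is a competitor in $M$. By Proposition \ref{prop:Caps},
\[
\psi_M(V)\le\eps V+a .
\]
A supporting line with intercept at least $a_*$ can be approximated by elements of $\mathcal L$, by slightly increasing its slope and its intercept. This proves \eqref{eq:Touch}.

\emph{Step 2. Proof of item (2).} Take $\bar\eps=\frac12$ and define $c_n$ by $c_n^{n/(n-1)}=\min\{\kappa(n,\frac12),\frac14\}$. If $\varphi\le c_nI_{\R^n}$, then $\psi:=\Psi\circ\varphi$ satisfies \eqref{eq:Window}. Step 1 with $a_*=0$ gives $I_M=\varphi$.

\emph{Step 3. Proof of item (1).} Let $\eps_\infty:=\theta(\varphi)^{1/m}<1$. Fix $\bar\eps\in(\eps_\infty,1)$, and fix $0<\delta\le\kappa(n,\bar\eps)$ with $\eps_\infty+\delta<\bar\eps$. The function
\[
\psi(V):=\min\{\Psi(\varphi(V)),\ (\eps_\infty+\delta)V\}
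\]
is positive and concave, satisfies \eqref{eq:Window}, and equals $\Psi\circ\varphi$ for large $V$. Step 1 with $a_*=0$ proves the first assertion.

Suppose that $\varphi$ is not a multiple of $I_{\R^n}$. Then $\Psi(\varphi(V))-\eps_\infty V$ is nonnegative, concave and not identically zero, so it is positive everywhere. Thus $\psi(V)/V$ is greater than its limit $\eps_\infty$ for every $V$, and in particular it is not constant. It follows that at some volume $V_*$ the function $\psi$ has a supporting line with intercept $a_*>0$. By concavity, the supporting lines at all $V>V_*$ have intercept at least $a_*$. Step 1 with this value of $a_*$ gives a manifold with bounded geometry.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:Kinks} and \ref{cor:Bounded}]
Enumerate $S=\{s_1,s_2,\dots\}$ and define $\varphi$ by
\[
\Psi(\varphi(V))=\frac12\,c_n^{\frac n{n-1}}\Big(V+\sum_k2^{-k}\min\{V,s_k\}\Big).
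\]
Then $\varphi$ is admissible, $\theta(\varphi)>0$ and $\varphi\le c_nI_{\R^n}$. It fails to be differentiable exactly on $S$, and in particular it is not a multiple of $I_{\R^n}$. Since $\AVR(M)=\theta(I_M)$, Corollary \ref{cor:Kinks} follows from the two items of Theorem \ref{thm:Main}.

Corollary \ref{cor:Bounded} is item (1) of Theorem \ref{thm:Main} with $\varphi\equiv1$.
\end{proof}

\begin{remark}\label{rem:Constant}
Item (2) of Theorem \ref{thm:Main} is false with $c_n=1$. Indeed, suppose that $\psi_M(V)=V$ for some $V>0$. By \eqref{eq:Balls} and Bishop--Gromov rigidity, every ball of volume $V$ is Euclidean. So $M$ is flat, and $\AVR(M)\in\{0,1\}$. Hence $\min\{V,(1+V)/2\}$ is not the normalized profile of any manifold in our class.

The exception in item (1) is also necessary. If $\psi_M(V)=\eps V$ for large $V$, with $\eps<1$, then the same holds for all $V$, by concavity and Theorem \ref{thm:Known}(2). On the other hand, if $M$ has bounded geometry, Lemma \ref{lem:Semicontinuity} and Remark \ref{rem:Flat} give $\psi_M(V)/V\to1$ as $V\to0$.
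\end{remark}

\section{Equivalent conditions for boundedness of the profile}\label{sec:Equiv}

In this last section $(X,\dist,\haus^n)$ is a noncompact noncollapsed $\RCD(0,n)$ space with $n\ge2$. Its pointed limits belong to the same class. By the splitting theorem \cite{Gigli}, a space in this class that contains a line is a product $\R\times K$, with the line as one of the fibers. If $K$ is unbounded, then a ball of large radius $r$ contains at least $cr^2$ disjoint unit balls. This gives the following fact.

\begin{lemma}\label{lem:Cylinder}
If $X$ contains a line and has at most linear volume growth, then $X$ is a cylinder and lies within bounded distance of that line.
\end{lemma}

We also need two standard estimates. The first is the one behind the linear lower volume bound of Calabi and Yau \cite{Yau}. The second follows an argument of Coulhon and Saloff-Coste \cite{CSC}; compare the local mass lower bound in \cite[Section 2]{ANP}.

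\begin{lemma}\label{lem:Volumes}
There is $C_0=C_0(n)>0$ such that the following hold.
\begin{enumerate}
\item If $p,x\in X$ and $0<s\le d:=\dist(p,x)$, then $|B_s(x)|\le\frac{2ns}d\,|B_{2d}(p)|$.
\item If $E\subset X$ has finite volume and $|E|>C_0rP(E)$, then $|B_r(p)|\le2|E|$ for some $p\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ball $B_s(x)$ lies in $B_{d+s}(p)\setminus B_{d-s}(p)$. By Bishop--Gromov comparison, this annulus has volume at most $\big(1-(\frac{d-s}{d+s})^n\big)|B_{d+s}(p)|$. This proves (1).

Suppose that every ball of radius $r$ has volume greater than $2|E|$. The scale invariant Poincar\'e inequality \cite{Rajala} then gives
\[
|E\cap B_r(p)|\le C(n)\,r\,P(E,B_{2r}(p))\qquad\text{for all }p\in X.
\]
Sum over a maximal $r$-separated set of points $p$. The balls $B_r(p)$ cover $X$, and by doubling the balls $B_{2r}(p)$ have overlap bounded in terms of $n$. Hence $|E|\le C_0rP(E)$, which proves (2).
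\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Equivalences}]
\emph{Step 1. Condition (v) implies (i) and (ii).} This is clear for a cylinder. Suppose that $X$ lies within distance $D$ of a ray. Then $B_r(o)$ is covered by $O(r)$ balls of radius $D+1$, each of volume at most $\omega_n(D+1)^n$. This gives (i). Every limit at infinity contains a line and lies within distance $D$ of it, so it is a cylinder by the splitting theorem.

\emph{Step 2. Each of (i) and (ii) implies (v).} Under (i), letting $p$ diverge in Lemma \ref{lem:Volumes}(1) gives $|B_s(x)|\le Cs$ for all $x$ and $s$, with a uniform constant $C$. So, under either hypothesis, every limit at infinity has at most linear volume growth.

Fix a ray $\gamma$. For $x\in X$ let $\pi(x)$ be the nonempty set of $t\ge0$ such that $\dist(x,\gamma(t))=\dist(x,\gamma)$. We claim that there is $D>0$ such that
\begin{equation}\label{eq:Tube}
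\pi(x)\cap[D,+\infty)\ne\emptyset\quad\Longrightarrow\quad\dist(x,\gamma)\le D .
\end{equation}
Otherwise there are $x_i\in X$ and $t_i\in\pi(x_i)$ with $t_i\to+\infty$ and $\dist(x_i,\gamma)\to+\infty$. On a geodesic from $\gamma(t_i)$ to $x_i$, the point at distance $s$ from $\gamma(t_i)$ has distance $s$ from $\gamma$. Hence a limit of $(X,\gamma(t_i))$ contains a line and points arbitrarily far from it. This contradicts Lemma \ref{lem:Cylinder}, and proves \eqref{eq:Tube}.

The closed sets
\[
U:=\{x:\pi(x)\cap[D,+\infty)\ne\emptyset\},\qquad U':=\{x:\pi(x)\cap[0,D]\ne\emptyset\}
\]
cover $X$, and $U\cap U'\subset\overline B_{2D}(\gamma(0))$ by \eqref{eq:Tube}. If $X$ lies within bounded distance of $\gamma$, then it has one end and (v) holds. Otherwise take $x_i$ with $\dist(x_i,\gamma)\to+\infty$. For large $i$ we have $x_i\in U'$ and $\gamma(i)\in U$. By connectedness, a geodesic from $x_i$ to $\gamma(i)$ meets $U\cap U'$. A subsequence of these geodesics converges to a line, so $X$ splits. Then $X$ is one of its own limits at infinity, and it is a cylinder by Lemma \ref{lem:Cylinder}.

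\emph{Step 3. Conditions (iii) and (iv) are equivalent.} The slabs $(0,t)\times K$ in a cylinder take all positive volumes and have the same perimeter. Hence (iii) implies (iv) by Theorem \ref{thm:Known}(3).

Conversely, assume that $I_X<\Lambda$ on $(0,+\infty)$. Given $r>0$, apply Lemma \ref{lem:Volumes}(2) to a set with volume $C_0\Lambda r$ and perimeter less than $\Lambda$. We find $p_r\in X$ with $|B_r(p_r)|\le2C_0\Lambda r$. Let $x_r$ be the point at distance $r/2$ from $p_r$ on a ray starting at $p_r$. By Lemma \ref{lem:Volumes}(1),
\[
|B_s(x_r)|\le8nC_0\Lambda s\qquad\text{for all }s\le r/2 .
\]
Along a sequence $r\to+\infty$, the spaces $(X,x_r)$ therefore converge to a space that contains a line and has at most linear volume growth. By Lemma \ref{lem:Cylinder} it is a cylinder. If the points $x_r$ diverge, this proves (iii). If they have a bounded subsequence, then $X$ itself is a cylinder, and (iii) holds as well.

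\emph{Step 4. Conclusion.} Limits at infinity exist by Gromov's precompactness theorem, so (ii) implies (iii). For $n\ge3$, consider the manifold of Corollary \ref{cor:Bounded} with $v(r)=r^{n-1}$. It does not satisfy (i). Its profile is positive and concave, hence nondecreasing, and it equals $1$ for large volumes. So it satisfies (iv).
\end{proof}

\end{document}
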